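\documentclass[11pt,oneside,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\fg{{\mathfrak g}}
\newcommand\fa{{\mathfrak a}}
\newcommand\fz{{\mathfrak z}}
\DeclareMathOperator{\ad}{ad}

\title[Balanced and SKT metrics on nilmanifolds]{A concavity proof that nilmanifolds with balanced and SKT metrics are tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A nilmanifold with an invariant complex structure which carries a balanced metric and an SKT metric is a complex torus. We give a short proof of this theorem of Fino and Vezzoni, starting from the definitions. The two metrics make an explicit non-negative polynomial in one variable concave, hence constant, and this forces the Lie algebra to be abelian.
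\end{abstract}

\maketitle

\section{Introduction}

Let $(M,J)$ be a complex manifold of complex dimension $n$, and let $g$ be a Hermitian metric with fundamental form $\omega=g(J\cdot,\cdot)$. The metric is {\em SKT} (or {\em pluriclosed}) when
$$
\partial\bar\partial\omega=0,
$$
that is, when the $3$-form $d\omega(J\cdot,J\cdot,J\cdot)=i(\partial-\bar\partial)\omega$ is closed. It is {\em balanced} when $d^*\omega=0$, or equivalently when
$$
d\omega^{n-1}=0.
$$
The basic references for the two conditions are Bismut \cite{Bismut} and Michelsohn \cite{M}. A single metric satisfying both is K\"ahler \cite{AI}. For two possibly different metrics, Fino and Vezzoni \cite{FV15} proposed the following.

\medskip
\noindent{\bf Conjecture.} {\em If a compact complex manifold has a balanced metric and an SKT metric, then it has a K\"ahler metric.}
\medskip

Two recent preprints, by Chen and Zheng \cite{CZ} and by Conti and Marigliano \cite{CM}, give analytic proofs of the conjecture in general. This note is about the earlier case of {\em nilmanifolds}, the quotients $\Gamma\backslash G$ of a simply connected nilpotent Lie group by a co-compact lattice. A tensor on $\Gamma\backslash G$ is {\em invariant} if its lift to $G$ is left-invariant. We give a new proof of the following result, in which the metrics need not be invariant and there is no restriction on the dimension or on the nilpotency step.

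\begin{theorem}[Fino--Vezzoni \cite{FV16}]\label{main}
Let $J$ be an invariant complex structure on a nilmanifold $M=\Gamma\backslash G$. If $(M,J)$ has a balanced metric $g$ and an SKT metric $g'$, then it is a complex torus.
\end{theorem}

The earlier proofs follow one of two routes. The original one \cite{FV16} starts from the theorem that a nilpotent Lie algebra with an SKT metric is at most $2$-step nilpotent. The proof of that theorem in \cite{EFV} had a gap \cite{FV19}, and a complete proof was found by Arroyo and Nicolini \cite{AN}. The other route first constructs a K\"ahler metric, for instance by the pluriclosed flow \cite{FV26}. Its simplest version known to us is due to Kwong \cite{K}, and covers a much larger class of locally homogeneous manifolds. After averaging the two metrics, Kwong maximizes the volume among the invariant metrics in an Aeppli class and shows that the maximizer is balanced, hence K\"ahler by \cite{AI}. To reach Theorem \ref{main} one then needs the theorem that K\"ahler nilmanifolds are tori \cite{BG,H}.

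Of these steps we keep only the averaging, which we prove below. We need no structure theorem for SKT Lie algebras, no construction of a K\"ahler metric, and neither of the rigidity theorems of \cite{AI} and \cite{BG,H}. In their place we differentiate twice the squared norm of $e^{t\ad_{JY}}$, for one suitable vector $Y$. Testing the SKT equation on a pair of complex lines is an idea from \cite{EFV,FV16,AN}, and summing the result over a balanced frame comes from \cite{FV16}. What we add is to move that frame by the automorphisms $e^{t\ad_{JY}}$. The terms without a sign, which the $2$-step theorem served to remove, then become part of a second derivative.

\section{Proof of Theorem \ref{main}}

We regard the elements of the Lie algebra $\fg$ of $G$ as invariant vector fields on $M$. The differential of an invariant $k$-form is
\begin{equation}\label{d}
d\beta(W_0,\dots,W_k)=\sum_{p<q}(-1)^{p+q}\beta([W_p,W_q],W_0,\dots,\widehat{W_p},\dots,\widehat{W_q},\dots,W_k).
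\end{equation}
The following lemma transfers the hypotheses to $\fg$. It is a form of the standard averaging argument \cite{Belgun,FG,U}; for the identity in (i) see also \cite{AV}.

\begin{lemma}\label{avg}
Let $J$ be an invariant complex structure on a nilmanifold $M=\Gamma\backslash G$.
\begin{enumerate}
\item[(i)] If $(M,J)$ has a balanced metric, then $\fg$ has a basis $X_1,JX_1,\dots,X_n,JX_n$ with $\sum_r[X_r,JX_r]=0$.
\item[(ii)] If $(M,J)$ has an SKT metric, then $\fg$ has a scalar product $\langle\cdot,\cdot\rangle$ for which the $3$-form
\begin{equation}\label{c}
c(U,V,W)=\langle[JU,JV],W\rangle+\langle[JV,JW],U\rangle+\langle[JW,JU],V\rangle
\end{equation}
is closed.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\omega$ be the fundamental form of the balanced metric. Choose a basis $\alpha^1,\dots,\alpha^n$ of the invariant $(1,0)$-forms which is orthonormal for the positive definite Hermitian product $\frac i2\int_M\alpha\wedge\overline{\alpha'}\wedge\omega^{n-1}$, and define $X_r\in\fg$ by $\alpha^p(X_r)=\delta_{pr}$. Every invariant $2$-form $\beta$ satisfies
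$$
\sum_r\beta(X_r,JX_r)=\int_M\beta\wedge\omega^{n-1},
$$
since both sides vanish in types $(2,0)$ and $(0,2)$ and equal $\delta_{pq}$ on $\frac i2\alpha^p\wedge\bar\alpha^q$. For $\beta=d\xi$ with $\xi\in\fg^*$, the integral vanishes by Stokes' theorem. So every $\xi$ annihilates $\sum_r[X_r,JX_r]$.

(ii) Fix an invariant volume form $\mu$, and define the average of a $k$-form $\beta$ on $M$ to be the invariant form
$$
(W_1,\dots,W_k)\longmapsto\int_M\beta(W_1,\dots,W_k)\,\mu,\qquad W_p\in\fg.
$$
For $W\in\fg$ we have $\mathcal L_W\mu=-(\operatorname{tr}\ad_W)\mu=0$, so $\int_M(W\varphi)\,\mu=0$ for all smooth functions $\varphi$. Hence the derivative terms in the usual formula for $d\beta$ integrate to zero, and averaging commutes with $d$. It also commutes with inserting $J$ in the arguments. Now let $g'$ be SKT and put $\langle U,V\rangle=\int_Mg'(U,V)\,\mu$. The fundamental form of $g'$ has average $\sigma=\langle J\cdot,\cdot\rangle$, so $d\sigma(J\cdot,J\cdot,J\cdot)$ is closed. By \eqref{d}, this form is $-c$.
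\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
Take $X_r$, $\langle\cdot,\cdot\rangle$ and $c$ from Lemma \ref{avg}. Let $\fz$ be the center of $\fg$ and let $\fa=\fz\cap J\fz$. Suppose that $\fg$ is not abelian. Then $\fg/\fa$ is a non-zero nilpotent Lie algebra, so it has a non-zero center: there is $Y\in\fg$ with
$$
Y\notin\fa,\qquad [Y,\fg]\subseteq\fa .
$$
Put $B=\ad_{JY}$. The integrability of $J$ gives
$$
BJW-JBW=[Y,W]+J[Y,JW]\in\fa\qquad\text{for all }W\in\fg,
$$
so $B$ and $J$ commute on $\fg/\fa$. For $t\in\R$ define
$$
U_r=e^{tB}X_r,\qquad V_r=e^{tB}JX_r,\qquad f(t)=\frac12\sum_r\left(|U_r|^2+|V_r|^2\right).
$$
Since $e^{tB}$ is an automorphism of $\fg$ which commutes with $J$ on $\fg/\fa$,
\begin{equation}\label{frame}
\sum_r[U_r,V_r]=0\qquad\text{and}\qquad JU_r-V_r,\ JV_r+U_r\in\fa .
\end{equation}
In particular, inside a bracket we may replace $JU_r$ by $V_r$ and $JV_r$ by $-U_r$.

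We claim that $f$ is concave. Formula \eqref{c} gives
$$
c(Y,U_r,V_r)=\langle BV_r,V_r\rangle+\langle[U_r,V_r],Y\rangle+\langle BU_r,U_r\rangle .
$$
The middle terms sum to zero by \eqref{frame}. Therefore $f'=\sum_rc(Y,U_r,V_r)$, and
$$
f''=\sum_r\big(c(Y,BU_r,V_r)+c(Y,U_r,BV_r)\big).
$$
By \eqref{d}, the equation $dc(Y,JY,U_r,V_r)=0$ reads
\begin{align*}
c(Y,BU_r,V_r)+c(Y,U_r,BV_r)={}&-c([Y,U_r],JY,V_r)+c([Y,V_r],JY,U_r)\\
&+c([Y,JY],U_r,V_r)+c([U_r,V_r],Y,JY).
\end{align*}
For $T\in\fa$, formula \eqref{c} reduces to $c(T,V,W)=\langle[JV,JW],T\rangle$. As $[Y,\fg]\subseteq\fa$, the right-hand side above equals
$$
-|[Y,U_r]|^2-|[Y,V_r]|^2+\langle[U_r,V_r],[Y,JY]\rangle+c([U_r,V_r],Y,JY).
$$
The last two terms are linear in $[U_r,V_r]$, so they sum to zero over $r$. This proves the claim:
\begin{equation}\label{key}
f''=-\sum_r\left(|[Y,U_r]|^2+|[Y,V_r]|^2\right)\le0 .
\end{equation}

A non-negative concave function on $\R$ is constant. Hence $f''=0$, and \eqref{key} at $t=0$ shows that $Y\in\fz$. Moreover $U_r$ and $V_r$ are bounded, and they are polynomials in $t$ because $B$ is nilpotent. So they are constant, which means that $B=0$, that is, $JY\in\fz$. Thus $Y\in\fa$, a contradiction.

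We conclude that $\fg$ is abelian. Then $(G,J)$ is $\C^n$, and $(M,J)$ is a complex torus.
\end{proof}

\begin{remark}
The structure equations used in \cite{FV16} amount to $[\fg,\fg]\subseteq\fa$. In that case $B^2=0$, and \eqref{key} at $t=0$ becomes
$$
\sum_r\left(|[Y,X_r]|^2+|[Y,JX_r]|^2+|[JY,X_r]|^2+|[JY,JX_r]|^2\right)=0 .
$$
Summed over $Y=X_1,\dots,X_n$, this is a real form of the final identity of \cite{FV16}. Without those structure equations, $f''(0)$ also contains the terms $\langle B^2X_r,X_r\rangle$ and $\langle B^2JX_r,JX_r\rangle$, which have no sign a priori. This is why we use \eqref{key} for all $t$.
\end{remark}

\begin{remark}
The ideal $\fa$ is the first term of the ascending series attached to $J$ in \cite{CFGU}. The proof allows $\fa=0$. Thus it does not require $J$ to be nilpotent in the sense of \cite{CFGU}, and it does not use the result of \cite{EFV} that an SKT metric makes the center $J$-invariant.
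\end{remark}

\end{document}
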